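# The Ivanovs–Boxma survival formula from Lindley's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanovs and Boxma computed the Laplace transform of the survival probability of two independent Cramér–Lundberg insurers that cover each other's deficits. Their proof solves a boundary value problem. It uses the Wiener–Hopf factorization theorem, analytic continuation, growth bounds resting on Spitzer's identity, and Liouville's theorem. We give a short, self-contained proof that uses none of these. The main tool is that Lindley's equation with killing is a contraction, and so has a unique solution.

## 1. The theorem

Let $X_1,X_2$ be independent Cramér–Lundberg processes started at $0$. The process $X_i$ has premium rate $c_i>0$, and its claims of size in $dy$ arrive at rate $\Pi_i(dy)$. Here $\Pi_i$ is a finite, possibly zero, measure on $(0,\infty)$. Put
$$\psi_i(s)=\log \mathbb E e^{sX_i(1)}=c_is-\int(1-e^{-sy})\,\Pi_i(dy),\qquad \mu_i=\mathbb E X_i(1).$$
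We write $x^\pm=\max(\pm x,0)$. The running supremum and infimum of a process $Z$ are $\overline Z$ and $\underline Z$.

Fix $r_1,r_2\in[0,\infty)$. The two capitals start at $(u,v)\in[0,\infty)^2$ and move with the increments of $(X_1,X_2)$. A deficit of company $i$ is covered at once by the other company, which pays $r_i$ per unit. Thus after each claim the position is changed by the map
$$(x_1,x_2)\mapsto(x_1^+-r_2x_2^-,\ x_2^+-r_1x_1^-).\tag{1}$$
Ruin occurs if the result lies outside the quadrant. Let $\phi(u,v)$ be the probability that ruin never occurs, and set $\phi=0$ outside the quadrant. Define
$$F(s_1,s_2)=\int_0^\infty\!\!\int_0^\infty e^{-s_1u-s_2v}\phi(u,v)\,du\,dv .$$
We assume the net profit condition
$$\mu_1+r_2\mu_2>0,\qquad \mu_2+r_1\mu_1>0.\tag{2}$$
It forces both means to be finite and at least one to be positive.

For $q\ge0$ let $\Phi_i(q)$ be the largest nonnegative root of $\psi_i(s)=q$. Thus $\Phi_i(0)=0$ exactly when $\mu_i\ge0$. Let $Y_1,Y_2$ be independent nondecreasing compound Poisson processes with
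$$\log\mathbb E e^{-qY_i(1)}=\mu_i^+-q/\Phi_i(q),\qquad q>0.\tag{3}$$
Their existence is re-derived in §3.2. Set
$$\begin{aligned}
X_L(t)&=Y_1(r_1t)-Y_2(t), & p_L&=\mu_2^++r_1\mu_1^+, & p_L'&=r_1\mu_1+\mu_2^+-r_1r_2\mu_2^-,\\
X_R(t)&=Y_1(t)-Y_2(r_2t), & p_R&=\mu_1^++r_2\mu_2^+, & p_R'&=r_2\mu_2+\mu_1^+-r_1r_2\mu_1^-.
\end{aligned}$$
By (2), $p_L,p_R>0$. With $e_p$ an independent exponential time of rate $p$, let
$$\Psi_L^+(w)=\mathbb E e^{-w\overline X_L(e_{p_L})},\qquad \Psi_L^-(w)=\mathbb E e^{-w\underline X_L(e_{p_L})},$$
and define $\Psi_R^\pm$ in the same way.

**Theorem** (Ivanovs and Boxma [1, Theorem 1]). *Under (2), for $s_1>\Phi_1(0)$ and $s_2>\Phi_2(0)$,*
$$\begin{aligned}
(\psi_1(s_1)+\psi_2(s_2))F(s_1,s_2)
={}&\frac{p_R'}{s_2-r_2s_1}\,\frac{\psi_2(s_2)-\psi_2(r_2s_1)}{\psi_1(s_1)+\psi_2(r_2s_1)}\,\frac{\Psi_L^+(\psi_1(s_1))}{\Psi_R^+(\psi_1(s_1))}\\
&+\frac{p_L'}{s_1-r_1s_2}\,\frac{\psi_1(s_1)-\psi_1(r_1s_2)}{\psi_2(s_2)+\psi_1(r_1s_2)}\,\frac{\Psi_R^-(-\psi_2(s_2))}{\Psi_L^-(-\psi_2(s_2))}.
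\end{aligned}$$

Throughout, difference quotients are read as limits when $s_2=r_2s_1$ or $s_1=r_1s_2$. The other denominators are positive, by (2) and the inequality $\psi_i(s)\ge\mu_is$.

The standing assumption in [1] is $r_i\ge1$, and Remark 2 there extends the result to all $r_i\ge0$. We prove it in that generality.

## 2. Previous work and what is new

The only earlier proof I know is the original one. It adapts the treatment of coupled queues by Cohen and Boxma [2] and Boxma and Ivanovs [3]. Ivanovs [4] later deduced stochastic decompositions from the formula. In [4, §5] he also sought a more direct route to those decompositions. That route still uses Liouville's theorem, needs certain transforms to have no zeros, and is offered as a heuristic. Baker and Chatterjee [5] construct the model for $n$ firms, but do not compute this transform.

The proof in [1] derives a kernel equation and restricts it to the zeros of the kernel. This gives a relation of the form
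$$k_L\,g_1=k_R\,g_2$$
between two unknown functions $g_1,g_2$. It then factorizes $k_L$ and $k_R$, glues the two sides into an entire function, bounds that function, and applies Liouville's theorem.

We keep the kernel equation, which is built into the statement of the theorem, and the restriction to the zeros. **The new point is that no boundary value problem then has to be solved.** After multiplication by $\Psi_R^+$, the relation says that the measure with transform $g_1\Psi_R^+$ solves Lindley's equation for $X_L$. So $g_1\Psi_R^+$ is a multiple of $\Psi_L^+$, which is the desired formula. We never divide by $\Psi_L^\pm$ or $\Psi_R^\pm$ at a complex point, so their zeros and growth play no role.

The preparation is also shorter:

| In [1] | Here |
|---|---|
| Lipschitz continuity of $\phi$, an $o(h)$ expansion proved in an appendix, and a limit under the transform | One exact first-claim identity |
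| A bivariate measure $\phi(du,dv)$ and analytic continuation of the kernel equation | The estimate (11) |
| Limits of $\phi$ along both axes | Only the easier limit |
| The factorization theorem, gluing of half-planes, bounds imported from [3] via Spitzer's identity, asymptotics of $\Phi_i$, and Liouville's theorem | The lemma in §3.1 |

Beyond basic calculus and measure theory, we use only the strong Markov property, the strong law of large numbers, and uniqueness of Fourier transforms.

The individual tools are classical. Equation (4) is a killed version of Lindley's equation [6]; see [7, §4] for a related uniqueness statement. Arguing with supports of measures in place of analyticity is in the spirit of Feller [8, Ch. XII] and Kingman [9]. The branching argument in §3.2 is Takács's [10]. The passage-time reading of composition with $\Phi_i$ appears in [3, 4]. Step 1 in §4 is taken from [1].

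## 3. Two one-dimensional facts

For a finite signed measure $m$ write $\hat m(w)=\int e^{-wx}m(dx)$. Let $\mathcal M_+$ be the set of transforms of finite signed measures on $[0,\infty)$, and let $\mathcal M_-$ be the corresponding set for $(-\infty,0]$. Both sets are closed under real linear combinations and products.

A function in $\mathcal M_\pm$ is defined and continuous on the half-plane $\pm\operatorname{Re}w\ge0$. Its values on the imaginary axis determine the measure, and hence the function. We therefore identify it with its restriction to that axis.

### 3.1. Lindley's equation

**Lemma.** *Let $Z$ be a compound Poisson process with finite jump measure $J$ on $\mathbb R$, and let $p>0$. Let $\Psi^+$ and $\Psi^-$ be the transforms of the laws of $\overline Z(e_p)$ and $\underline Z(e_p)$. For imaginary $w$ put $k(w)=p-\log\mathbb E e^{-wZ(1)}$. Then for $f\in\mathcal M_\pm$,*
$$kf\in\mathcal M_\mp\quad\Longleftrightarrow\quad f=f(0)\,\Psi^\pm .$$

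*Proof.* By symmetry take the upper signs. Let $a=J(\mathbb R)$, $f=\hat m$ and $h(x)=m((x,\infty))$. The function $h$ is bounded and equals $f(0)$ for $x<0$.

Since $k=p+a-\hat J$, the product $kf$ is the transform of $(p+a)m-J*m$. So $kf\in\mathcal M_-$ if and only if this measure gives mass zero to $(x,\infty)$ for every $x\ge0$, that is,
$$(p+a)\,h(x)=\int h(x-y)\,J(dy),\qquad x\ge0.\tag{4}$$

The function $h_0(x)=\mathbb P(\overline Z(e_p)>x)$ solves (4): condition on the first jump, which precedes $e_p$ with probability $a/(p+a)$. This proves "$\Leftarrow$".

Conversely, if $h$ solves (4), then so does $d=h-f(0)h_0$, which vanishes for $x<0$. Hence $(p+a)\sup|d|\le a\sup|d|$, and $d=0$. ∎

### 3.2. Passage times

Drop the index $i$. For $x\ge0$ let $T(x)$ be the first time that $X$ hits $x$. Interpret $e^{-wT(x)}$ as $0$ when $T(x)=\infty$.

The process cannot reach $x$ before time $x/c$. At that time it falls short of $x$ by the sum of the claims so far, and it must recover these one after another. So $T(x)$ is distributed as $x/c$ plus an independent copy of $T(y)$ for each claim $y$ arriving in $[0,x/c]$. This is a compound Poisson sum. Hence, for $\operatorname{Re}w\ge0$,
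$$\mathbb E e^{-wT(x)}=e^{-x\Phi(w)},\qquad\text{where}\quad c\,\Phi(w):=w+\int\bigl(1-\mathbb E e^{-wT(y)}\bigr)\Pi(dy).\tag{5}$$
It follows from (5) that $\Phi$ is continuous and that
$$\psi(\Phi(w))=w,\qquad \operatorname{Re}\Phi(w)\ge \operatorname{Re}w/c.\tag{6}$$
In particular $\Phi$ extends the function of §1. Also by (5), $\hat m\circ\Phi$ is the transform of $\int\mathbb P(T(x)\in\cdot\,)\,m(dx)$ for $m$ on $[0,\infty)$. Therefore
$$G\in\mathcal M_+\quad\Longrightarrow\quad G\circ\Phi\in\mathcal M_+.\tag{7}$$

Since $\mu$ is finite, the function
$$\kappa(s):=\psi(s)/s=c-\int_0^\infty e^{-sx}\,\Pi((x,\infty))\,dx$$
lies in $\mathcal M_+$, and $\kappa(0)=\mu$. Thus $w/\Phi(w)=\kappa(\Phi(w))=c-\hat\nu(w)$ for a finite positive measure $\nu$ on $(0,\infty)$. The value at $w=0$ is $\kappa(\Phi(0))=\mu^+$. So the compound Poisson process $Y$ with jump measure $\nu$ satisfies (3), also at imaginary arguments.

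Consequently the functions $k$ of the lemma for $(X_L,p_L)$ and $(X_R,p_R)$ are, for imaginary $w\neq0$,
$$k_L(w)=\frac{r_1w}{\Phi_1(w)}-\frac{w}{\Phi_2(-w)},\qquad k_R(w)=\frac{w}{\Phi_1(w)}-\frac{r_2w}{\Phi_2(-w)}.\tag{8}$$

## 4. Proof of the theorem

Exchanging the companies exchanges $(X_L,p_L,p_L')$ with $(-X_R,p_R,p_R')$, and so swaps the two terms of the formula. We may therefore assume $\mu_1>0$.

The map (1) preserves the coordinatewise order, so $\phi$ is nondecreasing in each variable. Let $F_1$ and $F_2$ be the Laplace transforms of $\phi(\cdot,0)$ and $\phi(0,\cdot)$.

### Step 1. $\phi(u,0)\to1$ as $u\to\infty$

Start from $(u,0)$. The capitals are $(u+X_1+r_2\underline X_2,\ X_2-\underline X_2)$, and there is no ruin, as long as the first entry stays nonnegative. By the strong law and (2),
$$\bigl(X_1(t)+r_2\underline X_2(t)\bigr)/t\ \to\ \mu_1-r_2\mu_2^->0\quad\text{a.s.}$$
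So $X_1+r_2\underline X_2$ is almost surely bounded below, and the claim follows.

### Step 2. The kernel equation

We show that for $\operatorname{Re}s_1,\operatorname{Re}s_2>0$,
$$(\psi_1(s_1)+\psi_2(s_2))F(s_1,s_2)=\frac{\psi_2(s_2)-\psi_2(r_2s_1)}{s_2-r_2s_1}F_1(s_1)+\frac{\psi_1(s_1)-\psi_1(r_1s_2)}{s_1-r_1s_2}F_2(s_2).\tag{9}$$

Write $c=(c_1,c_2)$ and $s=(s_1,s_2)$, and let $\lambda$ be the total claim rate. Put
$$Q(u,v)=\int\phi\bigl((u-y)^+,\,v-r_1(y-u)^+\bigr)\Pi_1(dy)+\int\phi\bigl(u-r_2(y-v)^+,\,(v-y)^+\bigr)\Pi_2(dy).$$
For $\xi$ in the quadrant and $t\geq 0$, conditioning on the first claim gives
$$\phi(\xi)=e^{-\lambda t}\phi(\xi+ct)+\int_0^te^{-\lambda \tau}Q(\xi+c\tau)\,d\tau .$$
So $t\mapsto\phi(\xi+ct)$ is absolutely continuous, with derivative $(\lambda\phi-Q)(\xi+ct)$. Hence
$$e^{-s\cdot\xi}\phi(\xi)=\int_0^\infty e^{-s\cdot(\xi+ct)}\bigl[(s\cdot c-\lambda)\phi+Q\bigr](\xi+ct)\,dt .$$
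The rays $\xi+ct$ starting on the two axes sweep out the quadrant, with area elements $c_2\,du\,dt$ and $c_1\,dv\,dt$. Integrating over these rays gives
$$c_2F_1(s_1)+c_1F_2(s_2)=(s\cdot c-\lambda)F(s)+\widehat Q(s),\tag{10}$$
where $\widehat Q$ is the Laplace transform of $Q$.

For fixed $y$, split the transform of the $\Pi_2$-integrand into the parts $v\ge y$ and $v<y$. It equals
$$e^{-s_2y}F(s)+F_1(s_1)\int_0^ye^{-s_2v-r_2s_1(y-v)}dv
=e^{-s_2y}F(s)-\frac{e^{-s_2y}-e^{-r_2s_1y}}{s_2-r_2s_1}F_1(s_1).$$
The $\Pi_1$-integrand is symmetric. Inserting both in (10) and using the definition of $\psi_i$ gives (9).

### Step 3. Eliminating $F$

By monotonicity, $zF_i(z)$ is the transform of a finite measure on $[0,\infty)$. For $i=1$ its mass is $1$, by Step 1. Therefore the functions
$$\begin{aligned}
G_1(z)&:=(\psi_1(z)+\psi_2(r_2z))F_1(z)=(\kappa_1(z)+r_2\kappa_2(r_2z))\cdot zF_1(z),\\
G_2(z)&:=(\psi_2(z)+\psi_1(r_1z))F_2(z)=(\kappa_2(z)+r_1\kappa_1(r_1z))\cdot zF_2(z)
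\end{aligned}$$
lie in $\mathcal M_+$. By (7),
$$g_1(w):=G_1(\Phi_1(w))\in\mathcal M_+,\qquad g_2(w):=G_2(\Phi_2(-w))\in\mathcal M_-.$$
Since $\Phi_1(0)=0$, we have $g_1(0)=\mu_1+r_2\mu_2=p_R'$.

Fix an imaginary $w\ne0$, and take $s_1=\Phi_1(\varepsilon+w)$ and $s_2=\Phi_2(\varepsilon-w)$ in (9). As $\varepsilon\downarrow0$, these points tend to $z_1=\Phi_1(w)$ and $z_2=\Phi_2(-w)$. Both limits are nonzero, because $\psi_1(z_1)=w=-\psi_2(z_2)$.

The left side of (9) is $2\varepsilon F(s_1,s_2)$, and it tends to $0$. Indeed, $s_2\int_0^\infty e^{-s_2v}\phi(u,v)\,dv$ is the transform of a subprobability measure with mass at least $\phi(u,0)$ at the origin. It therefore differs from $1$ by at most $2(1-\phi(u,0))$. By (6) and Step 1,
$$\varepsilon\,\bigl|s_2F(s_1,s_2)-1/s_1\bigr|\le2\varepsilon\int_0^\infty e^{-\varepsilon u/c_1}(1-\phi(u,0))\,du\ \to\ 0.\tag{11}$$

Now clear the denominators in (9) and let $\varepsilon\downarrow0$. Using $\psi_1(z_1)=-\psi_2(z_2)$, we get
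$$(r_1z_2-z_1)\,g_1(w)=(z_2-r_2z_1)\,g_2(w).$$
Multiply by $w/(z_1z_2)$ and compare with (8):
$$k_L\,g_1=k_R\,g_2\quad\text{on the imaginary axis.}\tag{12}$$

By continuity (12) also holds at $w=0$, so $g_2(0)=p_Lp_R'/p_R$. This equals $p_L'$. Indeed, if $\mu_2\ge0$, then $p_R'=p_R$ and $p_L'=p_L$. If $\mu_2<0$, then $p_L=r_1p_R$ and $p_L'=r_1p_R'$.

### Step 4. Applying the lemma

By the implication "$\Leftarrow$" of the lemma, $k_R\Psi_R^+\in\mathcal M_-$ and $k_L\Psi_L^-\in\mathcal M_+$. So (12) gives
$$k_L\cdot(g_1\Psi_R^+)=(k_R\Psi_R^+)\,g_2\in\mathcal M_-,\qquad k_R\cdot(g_2\Psi_L^-)=(k_L\Psi_L^-)\,g_1\in\mathcal M_+.$$
Since $g_1\Psi_R^+\in\mathcal M_+$ and $g_2\Psi_L^-\in\mathcal M_-$, the implication "$\Rightarrow$" yields
$$g_1\Psi_R^+=p_R'\,\Psi_L^+,\qquad g_2\Psi_L^-=p_L'\,\Psi_R^-.$$
These are identities in $\mathcal M_+$ and $\mathcal M_-$, so they hold on the respective half-planes.

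Finally let $s_i>\Phi_i(0)$, so that $\psi_i(s_i)>0$ and $\Phi_i(\psi_i(s_i))=s_i$. Evaluate the first identity at $w=\psi_1(s_1)$ and the second at $w=-\psi_2(s_2)$:
$$F_1(s_1)=\frac{p_R'}{\psi_1(s_1)+\psi_2(r_2s_1)}\frac{\Psi_L^+(\psi_1(s_1))}{\Psi_R^+(\psi_1(s_1))},\qquad
F_2(s_2)=\frac{p_L'}{\psi_2(s_2)+\psi_1(r_1s_2)}\frac{\Psi_R^-(-\psi_2(s_2))}{\Psi_L^-(-\psi_2(s_2))}.$$
Substituting these into (9) proves the theorem. ∎

**Remark.** Estimate (11) also repairs a small point in [1, §5.1]. There $\phi$ is treated as the distribution function of a probability measure on the quadrant, in order to reach the imaginary axis. Monotonicity in each variable does not give this. With the limits $\phi(\infty,0)=\phi(0,\infty)=1$ of [1], such a measure would give the open quadrant mass $\phi(0,0)-1$, which is negative whenever ruin is possible. The proof above uses only one-dimensional distribution functions.
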